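\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\GL}{\mathfrak{gl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathrm{Sym}_N}
\newcommand{\Foam}{\mathbf{F}_N}
\newcommand{\Pres}{\mathbf{P}_N}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\qb}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}_q}

\title{The kernel of the $\GL_N$ foam evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the kernel of the Robert--Wagner foam evaluation, for every $N$ and over the integers. It is generated by finitely many local relations: dot migration, associativity, and an anticommutation relation for facet insertions in digons and squares. This gives a presentation of the whole $\GL_N$ foam category. We also derive all the Kekul\'e relations diagrammatically from the relations of Cautis, Kamnitzer and Morrison.
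\end{abstract}

\maketitle

\section{Introduction}

Cautis, Kamnitzer and Morrison \cite{CKM} proved that a short list of local relations between $\GL_N$ webs accounts for every linear relation between the corresponding intertwiners of quantum $\GL_N$. One categorical level higher, webs are replaced by foams, and representation theory is replaced by the evaluation formula of Robert and Wagner \cite{RW}. A linear combination of foams is declared to be zero when all its closures evaluate to zero. The resulting categories underlie functorial $\GL_N$ link homology \cite{ETW} and form a monoidal $2$-category with duals \cite{GMW}. This definition does not say what the relations are.

In small rank there are lists of local relations that suffice, see \cite{BN,Bl,BHPW} for $\mathfrak{sl}_2$ and $\GL_2$, and \cite{Kh} for $\mathfrak{sl}_3$. For general $N$ the closest result is due to Queffelec and Rose \cite{QR}. They describe by generators and relations the \emph{progressive} foams, in which all webs flow in one direction. Progressive foams model singular Soergel bimodules (see \cite[Appendix A]{HRW} and \cite{KRW}), but they exclude cups, caps and saddles.

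For arbitrary foams many relations are known \cite{MSV,RW,ETW}, and new ones continue to appear. Following \cite{GKWZ}, Grlj, Lei and Wagner \cite{GLW} recently found relations attached to polygons with arbitrarily many sides, and used them to categorify Morrison's Kekul\'e relations \cite{Mo}. They had two goals: to understand the kernel of the evaluation, and to derive the Kekul\'e relations explicitly from those of \cite{CKM}. They exhibit new families in the kernel and leave the derivation open. To our knowledge, no finite generating set of the kernel was known for general $N$. We settle both questions.

\begin{thm}
Let $N\geq2$. For every boundary, the kernel of the evaluation of $\GL_N$ foams is generated over $\Z[x_1,\dots,x_N]^{S_N}$ by isotopy and the following finite set of local relations:
\begin{itemize}
\item[(R1)] dot migration;
\item[(R2)] the invertibility of associativity foams, and the pentagon relation;
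\item[(R3)] the anticommutation relation
\[\psi^*_{s'}\psi_s+\psi_s\psi^*_{s'}=H_{s+s'-r},\qquad 0\leq s,s'\leq N,\]
for the insertion of a facet of thickness $1$ in a digon or a square.
\end{itemize}
In particular, these relations reduce every closed foam to a scalar.
\end{thm}

The notation is explained in Section \ref{sec:insert}, and the precise statement is Theorem \ref{thm:main}. For cyclically oriented polygons, (R3) is the identity found in \cite[Theorem 5.3]{GLW}. Thus the smallest cases of that identity, taken with all orientations, are all that must be added to (R1) and (R2).

\begin{thm}
Let $\Gamma_i$ be a family of Kekul\'e webs whose incoming boundary edges have total thickness $b<N$. The associativity, circle, digon and rectangle relations give explicit combinations of webs $T_0,\dots,T_b$, independent of $i$, such that
\[\langle\Gamma_i\rangle=\sum_{k=0}^b q^{-i(b-k)}\qb{N-k}{i-k}T_k .\]
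All the Kekul\'e relations follow from this by the quantum binomial theorem.
\end{thm}

The proof of the first theorem describes a foam by a height function on its complement. We show that heights matter only modulo $N$, and use this to make any closed foam progressive. This lifts the ladderization of webs in \cite{CKM} to foams. We then turn a progressive foam into a diagram of plane curves, in the manner of the thick calculus \cite{KLMS}, and reduce it by induction on the number of crossings, as in \cite{La,KL}. This last step follows the strategy of \cite{QR}, except that every move has to be derived from (R1)--(R3).

{\bf Summary of results:} Section \ref{sec:foams} recalls foams and introduces heights. Section \ref{sec:insert} proves the anticommutation relation for every polygon and states the presentation. Section \ref{sec:small} draws its first consequences. Section \ref{sec:N} makes closed foams progressive, and Section \ref{sec:stacks} evaluates them. Section \ref{sec:kernel} determines the kernel. Section \ref{sec:kekule}, which can be read on its own, derives the Kekul\'e relations.

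\section{$\GL_N$ foams and heights}\label{sec:foams}

Fix $N\geq 2$, and put $X=\{x_1,\dots,x_N\}$ and $\Sym=\Z[X]^{S_N}$. We use the webs and foams of \cite{RW}, as recalled in \cite[Sections 2 and 3]{GLW}. Foams are piecewise linear, are embedded in a ball, and are taken up to ambient isotopy fixing the boundary. A foam between two webs with boundary is a special case.

The label of an edge or facet is its \emph{thickness}, and \emph{thin} means of thickness $1$. A facet of thickness $a$ has an alphabet of $a$ variables and may be decorated by integral symmetric polynomials in it. Decorations on one facet multiply, and foams are linear in them. The variable $x$ of a thin facet is a \emph{dot}. Edges and facets of thickness $0$ are regarded as absent. We add and erase them freely, and call them \emph{auxiliary}.

\subsection{Heights and the evaluation}
The components of the complement of a foam are its \emph{chambers}. The orientation of a facet gives it a co-orientation, and the labeled facets form a cycle. Hence there is an integer function on chambers, the \emph{height}, which goes up by $a$ across a facet of thickness $a$. It is unique up to a constant.

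Conversely, take an embedded polyhedron with the local models of a foam. Any integer function on its chambers that jumps by at most $N$ across each facet makes it a foam. The same holds for webs and their faces. We often name a chamber or face by its height, and write $(u|v)$ for the facet or edge between $u$ and $v$.

Three chambers $u\leq c\leq v$ meet at a binding. We call $(u|c)$ the \emph{lower} and $(c|v)$ the \emph{upper} facet. Of the two conventions for co-orientations, we choose the one for which the cyclic order of \cite{RW} is $(u|c),(c|v),(u|v)$.

A coloring assigns to each facet of thickness $a$ a set of $a$ pigments from $\{1,\dots,N\}$, so that at each binding the color of $(u|v)$ is the disjoint union of the other two. Let $F_i$ be the union of the facets containing $i$, and let $F_{ij}$ be the union of those containing exactly one of $i,j$. For a closed foam these are closed orientable surfaces, with Euler characteristics $\chi_i$ and $\chi_{ij}$. An \emph{$(i,j)$-seam} is a curve made of bindings with $i$ in the lower facet and $j$ in the upper facet. These seams form $\theta_{ij}$ oriented circles.

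\begin{definition}[\cite{RW}]
The \emph{evaluation} of a closed foam $F$ is
\[\langle F\rangle=\sum_{\text{colorings}}(-1)^{\sum_i i\chi_i/2+\sum_{i<j}\theta_{ij}}\,P\prod_{i<j}(x_i-x_j)^{-\chi_{ij}/2},\]
where $P$ is the product of the decorations, each evaluated on the color of its facet. It lies in $\Sym$ by \cite[Proposition 2.18]{RW}. The \emph{kernel} consists of the $\Sym$-linear combinations of foams with a common boundary all of whose closures evaluate to zero. The quotient by the kernel is the foam category $\Foam$.
\end{definition}

\begin{lemma}\label{lem:one}
For a closed colored foam,
\begin{equation}\label{eq:parity}
\theta_{ij}+\theta_{ji}\equiv(\chi_i+\chi_j-\chi_{ij})/2 \pmod 2.
\end{equation}
Suppose that two undecorated closed colored foams have the same $\chi_i,\chi_{ij},\theta_{ij}$ for all $i,j\neq d$. Then the ratio of their contributions is
\[(-1)^{N\delta\chi_d/2}\prod_{e\neq d}(-1)^{\delta\theta_{ed}}(x_e-x_d)^{-\delta\chi_{de}/2},\]
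where $\delta$ denotes the difference between the two foams.
\end{lemma}
\begin{proof}
The orientable surface $F_i\cap F_j$ has $\theta_{ij}+\theta_{ji}$ boundary circles and Euler characteristic $(\chi_i+\chi_j-\chi_{ij})/2$. This gives \eqref{eq:parity}. For each of the $N-d$ pigments $e>d$ it follows that
\[(-1)^{\theta_{de}}(x_d-x_e)^{-\chi_{de}/2}=(-1)^{\theta_{ed}+\chi_d/2+\chi_e/2}(x_e-x_d)^{-\chi_{de}/2}.\]
Substitute this in the evaluation formula.
\end{proof}

\subsection{Associativity moves}
A \emph{flip} is the foam with one singular vertex that performs the move of Figure \ref{fig:flip}. The \emph{lune} $uv\to cd\to uv$ is a flip followed by the reverse flip. Equivalently, it is a neighborhood of a bigon facet $(c|d)$, with $u$ and $v$ the third chambers along its two sides.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.65,thick]
\draw (-1.5,1.1)--(-.6,0)--(-1.5,-1.1) (1.5,1.1)--(.6,0)--(1.5,-1.1) (-.6,0)--(.6,0);
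\node at (0,.6){$u$}; \node at (0,-.6){$v$}; \node at (-1.4,0){$c$}; \node at (1.4,0){$d$};
\draw[->] (2.4,0)--(3.6,0);
\begin{scope}[xshift=5.8cm]
\draw (-1.2,1.2)--(0,.5)--(1.2,1.2) (-1.2,-1.2)--(0,-.5)--(1.2,-1.2) (0,-.5)--(0,.5);
\node at (0,1.1){$u$}; \node at (0,-1.1){$v$}; \node at (-.7,0){$c$}; \node at (.7,0){$d$};
\end{scope}
\end{tikzpicture}
\caption{The flip $uv\to cd$. The letters are heights.}
\label{fig:flip}
\end{figure}

A \emph{$2$--$3$ move} replaces two singular vertices joined by a binding with three singular vertices around a new triangular facet. It involves five chambers.

\begin{definition}
Given four or five chambers whose heights differ by at most $N$, place them at the corners of a convex polygon in order of height, breaking ties in any way. A pair of chambers, or a facet between them, is \emph{diagonal} if the two corners are not adjacent. The \emph{associativity moves} are the following moves and their inverses:
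\begin{itemize}
\item replacing a lune whose bigon is diagonal by the identity;
\item a $2$--$3$ move whose triangle is diagonal.
\end{itemize}
\end{definition}

Triangulations of this polygon are dual to trees in which three or four leaves merge into a root, or split from it. Diagonal flips are the usual associativity foams between such trees. The first move says that they are invertible, and the second is the pentagon relation.

Both moves are known to hold in $\Foam$, and we recall why. A coloring of a composite of diagonal flips is determined by the colors of the leaves. In each frame a pigment follows the path from its leaf to the root. Two pigments from different leaves meet at exactly one vertex, always with the same pigment below. So the surfaces $F_i$ and $F_{ij}$ are disks or empty, and the seams are single arcs, whichever flips are used.

\section{Facet insertion morphisms}\label{sec:insert}

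We extend the facet insertion morphisms of \cite{GLW} to polygons with arbitrary orientations.

\begin{definition}\label{def:polygon}
Consider a polygon with $p\geq2$ sides and one \emph{leg} at each corner. Give the face beyond the $j$-th side a height $n_j$, with $|n_j-n_{j+1}|\leq N$ and indices modulo $p$. Give each side a \emph{type}, lower or upper. Put $m_j=n_j$ for a lower side and $m_j=n_j-N$ for an upper side, and assume that
\[t_0:=\max_j m_j\ <\ t_1:=N+\min_j m_j.\]
For $t_0\leq t\leq t_1$, let $\Gamma_t$ be the web whose inner face has height $t$. For other $t$ put $\Gamma_t=0$. The \emph{facet insertion} $F_t^{t'}\colon\Gamma_t\to\Gamma_{t'}$ is the cylinder over the graph together with a disk across the inner chamber, where the height changes from $t$ to $t'$. We write $F_t^{t'}(f)$ if this disk is decorated by $f$.
\end{definition}

Thus $n_j\leq t$ for lower sides and $t\leq n_j$ for upper sides. A circle is a digon with two auxiliary legs and sides of the same type.

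\begin{definition}
Let $Z_j$ be the alphabet of the leg between sides $j$ and $j+1$. Let $B$ be the formal sum, over all $j$ with $m_j>m_{j+1}$, of $Z_j$ if these two sides have the same type, and of $X-Z_j$ otherwise. Put
\[b=\sum_j\max(0,m_j-m_{j+1}),\qquad r=N-1-b,\qquad H_n=h_n(X-B).\]
Here $\sum_n h_n(A-A')z^n=\prod_{a\in A'}(1-az)/\prod_{a\in A}(1-az)$, so $H_0=1$ and $H_n=0$ for $n<0$. Let $\pi$ be the number of lower sides followed by an upper side, and put
\[\kappa_t=\sum_{\substack{j\text{ lower}\\ j+1\text{ lower}}}\max(0,n_j-n_{j+1})+\sum_{\substack{j\text{ lower}\\ j+1\text{ upper}}}(t-n_j),\qquad \eta_t=(-1)^{N\pi+\kappa_t+b+1}.\]
Finally, for all $t$ at once, put
\[\psi_s=F_t^{t+1}(x^s),\qquad \psi_s^*=\eta_tF_{t+1}^t(x^s).\]
\end{definition}

The $H_n$ are decorations of the legs, so they commute with facet insertions. If all sides have the same type, the next result is \cite[Theorem 5.3]{GLW}, up to orientation conventions. Its proof has the same two cases as the proof given there.

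\begin{theorem}\label{thm:clifford}
For $t_0\leq t\leq t_1$ and $s,s'\geq0$, the following holds on $\Gamma_t$ in $\Foam$:
\begin{equation}\label{eq:clifford}
\psi^*_{s'}\psi_s+\psi_s\psi^*_{s'}=H_{s+s'-r}.
\end{equation}
\end{theorem}
\begin{proof}
Close the three foams by the same foam and fix a coloring of the latter. Let $Y_j$ be the color of the $j$-th side of the bottom web if that side is lower, and the complement of its color if it is upper. Then $|Y_j|=t-m_j$, and consecutive sets are nested. A pigment $e$ occurs in $B$ with multiplicity
\[k_e=\#\{j: e\in Y_{j+1}\setminus Y_j\}.\]
The disk of $\psi$ adds its pigment to every $Y_j$, and the disk of $\psi^*$ removes its pigment from every $Y_j$. So there are only two cases in which the coloring extends to any of the three foams.

\emph{Case 1: the top and bottom colorings agree.} The identity has one coloring. The left side has one coloring for each $d$ with $k_d=0$, with $d$ on both disks. It belongs to the first term if $d$ lies in no $Y_j$, and to the second if $d$ lies in every $Y_j$. We compare it with the identity by Lemma \ref{lem:one}.

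The surfaces $F_d$ and $F_{de}$ change by adding, modulo $2$, the sphere that bounds the chamber between the disks. They meet this sphere in $\pi$ and $k_e$ disks respectively. When the number is zero, the intersection is empty or an annulus. Hence
\[\delta\chi_d=2-2\pi,\qquad \delta\chi_{de}=2-2k_e.\]

Around both disks, the $(e,d)$-seams run along exactly the lower sides that contain $e$. If these are all the sides, two new circles appear. Otherwise consider a maximal run of such sides. At each end of it the two seams continue vertically. They go towards each other for one type of the adjoining side, and away from each other for the other type. There are three possibilities.
\begin{itemize}
\item They go towards each other at both ends, and form a new circle.
\item They go apart at both ends, and reconnect two vertical seams of the identity. As seams are oriented, the number of circles changes by one.
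\item The ends differ, and a vertical seam is only displaced.
\end{itemize}
Modulo $2$, therefore, $\delta\theta_{ed}$ counts the runs whose two adjoining sides have the same type. This is congruent to the number of runs preceded by a lower side plus the number followed by an upper side. The sum of this quantity over all pigments $e$ is $\kappa_t$. The pigment $e=d$ must be left out. It contributes $0$ in the first term and $\pi$ in the second, and $\kappa_t-\pi=\kappa_{t-1}$.

Since $\sum_{e\neq d}(k_e-1)=b-N+1$, the signs in Lemma \ref{lem:one} cancel against $\eta_t$ in the first term and against $\eta_{t-1}$ in the second. In both terms the ratio to the identity is
\[x_d^{s+s'}\prod_{e\neq d}(x_d-x_e)^{k_e-1}.\]
These are the residues of $x^{s+s'}\prod_e(x-x_e)^{k_e-1}$ at all its finite poles. Expanding at infinity shows that their sum is $h_{s+s'-r}(X-B)$.

\emph{Case 2: at the top, a pigment $d$ has been added to every $Y_j$, and a different pigment $e$ removed.} The identity has no coloring. Each term on the left has one, with decoration $x_d^sx_e^{s'}$. The two colored foams differ by exchanging the levels of the disks. This affects only the pair $\{d,e\}$, and in both foams $F_{de}$ consists of a cap and a cup.

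The $(e,d)$-seams rise from the bottom at the $2\pi$ corners where the type changes. They close up along the lower sides in the first term, and along the upper sides in the second. For $\pi>0$ these two matchings differ by a cycle of length $\pi$. For $\pi=0$ exactly one of the two foams contains a circle. In both cases $\delta\theta_{ed}\equiv\pi-1$, and $\delta\theta_{de}\equiv\pi-1$ by \eqref{eq:parity}. Since $\eta_t=(-1)^\pi\eta_{t-1}$, the two terms cancel.
\end{proof}

\begin{definition}\label{def:pres}
Let $\Pres$ be the category of webs and $\Sym$-linear combinations of foams, modulo the following relations in any embedded ball.
\begin{itemize}
\item[(R1)] At a binding with chambers $u\leq c\leq v$, the elementary symmetric polynomial $e_k$ on $(u|v)$ equals the sum over $i$ of $e_i$ on $(u|c)$ times $e_{k-i}$ on $(c|v)$.
\item[(R2)] The associativity moves.
\item[(R3)] Equation \eqref{eq:clifford}, for $p\in\{2,4\}$ and $0\leq s,s'\leq N$.
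\end{itemize}
\end{definition}

This list is finite, and it holds in $\Foam$. So there is a quotient functor $\Pres\to\Foam$.

\begin{example}\label{ex:bubble}
A \emph{bubble} of height $c$ on a facet $(u|v)$ replaces a disk in it by two disks $(u|c)$ and $(c|v)$ enclosing a new chamber. We do not require $c$ to lie between $u$ and $v$. For $u=v$ a bubble is a sphere.

If $|c-v|=1$, the bubble is $\pm\psi^*\psi$ on $\Gamma_{t_0}$, or $\pm\psi\psi^*$ on $\Gamma_{t_1}$, for a digon with outer heights $u,v$. The other term of (R3) is then zero, so (R3) removes the bubble. In particular, let $u<c=v-1$ and put $x^s$ on $(c|v)$. Here $r=v-u-1$, and the bubble equals
\begin{equation}\label{eq:bubble}
0\quad\text{if } s<v-u-1,\qquad \pm1\quad\text{if } s=v-u-1.
\end{equation}
\end{example}

\section{Digons and lunes}\label{sec:small}

From here to the end of Section \ref{sec:kernel}, equalities of foams are in $\Pres$. For a foam $G$, let $\Dec(G)$ be the $\Sym$-span of all its decorations.

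At a binding, (R1) expresses the decorations of any one of the three facets through those of the other two, since the series $\sum_k e_kz^k$ can be inverted. So decorations can be moved off the bigon of a lune and off the triangle of a $2$--$3$ move. In particular, associativity moves preserve $\Dec(G)$.

The first lemma uses normal ordering, and should be compared with \cite[Theorem 5.5 and Section 6]{GLW}.

\begin{lemma}\label{lem:cut}
Consider a digon or square with $t_1-t_0=r+1$. This holds for every digon.
\begin{enumerate}
\item The identity of $\Gamma_{t_0+1}$ is a combination of the foams $\psi_s\psi^*_{s'}$ with $s,s'\leq r$, with coefficients on the legs. The same holds for $\Gamma_{t_1-1}$ and the foams $\psi^*_{s'}\psi_s$.
\item For a digon, $F_{t_0}^{t_1}=\pm\psi_r\cdots\psi_0$ and $F_{t_1}^{t_0}=\pm\psi_0^*\cdots\psi_r^*$. These two foams are mutually inverse up to sign.
\end{enumerate}
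\end{lemma}
\begin{proof}
Moving every $\psi^*$ to the right by (R3) gives
\begin{equation}\label{eq:wick}
\psi_0^*\cdots\psi_r^*\,\psi_r\cdots\psi_0=\det(H_{s+s'-r})_{0\leq s,s'\leq r}+\sum_{k\geq1}W_k,
\end{equation}
where $W_k$ is a combination of words $\psi\cdots\psi\,\psi^*\cdots\psi^*$ with $k$ letters of each kind. The matrix is antitriangular with ones on the antidiagonal, so its determinant is $\pm1$. On $\Gamma_{t_0+1}$ the left side factors through $\Gamma_{t_1+1}=0$, and $W_k=0$ for $k\geq2$. This proves the first claim of (1). On $\Gamma_{t_0}$ all $W_k$ vanish, so the left side is $\pm1$. Exchanging $\psi$ and $\psi^*$ gives the second claim of (1), and shows that $\psi_r\cdots\psi_0\,\psi_0^*\cdots\psi_r^*=\pm1$ on $\Gamma_{t_1}$.

It remains to identify the two products. Let $t<c<t'$. We claim that $F_c^{t'}F_t^c$ equals $F_t^{t'}$ with a bubble of height $c$ on the inserted disk. At each corner of the digon, perform a $2$--$3$ move on the binding between the two disks. The new triangle $(t|t')$ is diagonal, as $c$ lies on one side of it and $n_1,n_2$ lie on the other. The two facets $(c|n_j)$ are now diagonal bigons, and removing them proves the claim. By \eqref{eq:bubble} we get $\psi_kF_{t_0}^{t_0+k}=\pm F_{t_0}^{t_0+k+1}$. This gives the first product by induction, and the second is its mirror image.
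\end{proof}

\begin{lemma}\label{lem:dots}
On a thin facet, $\prod_i(x-x_i)=0$. Every decoration of a facet of thickness $N$ equals a scalar.
\end{lemma}
\begin{proof}
Push the decoration to the tip of a finger whose inside is the higher chamber. Cut off the tip using Lemma \ref{lem:cut} for a circle, for which $r=N-1$ and $H_n=h_n(X)$.

In the thin case, the spheres that are cut off have the values
\[\sum_{i=0}^N(-1)^ie_i(X)\,\psi_{s'}^*\psi_{N-i}=\sum_{i=0}^N(-1)^ie_i(X)h_{s'+1-i}(X)=0.\]
For a decoration $f$ in thickness $N$, the sphere is $\pm\psi_0^*\cdots\psi_r^*f\psi_r\cdots\psi_0$. Move $f$ to the thin disks by (R1), and reduce the exponents below $N$ by the first part. Then move every $\psi^*$ to the right, where it kills $\Gamma_{t_0}$. A scalar remains.
\end{proof}

From now on we assume that each thin facet has fewer than $N$ dots, so the bounds in (R3) cause no difficulty. By Example \ref{ex:bubble} and (R1), a bubble with $|c-v|=1$ and any decorations can be removed, at the price of decorating $(u|v)$. By Lemma \ref{lem:cut}(2), an undecorated bubble with $|c-v|=N$ equals $\pm1$. (If $u=c$ there is nothing to remove.)

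\begin{lemma}\label{lem:lune}
Consider a lune $uv\to cd\to uv$, not necessarily diagonal. If $|c-v|=1$, it is a combination of decorations of the identity. If $|c-v|=N$, it is $\pm$ the identity.
\end{lemma}
\begin{proof}
The chamber $c$ meets the boundary of the ball in a digon with outer heights $u,v$. Apply Lemma \ref{lem:cut} to a collar of this digon, using part (1) in the first case and part (2) in the second. (If $u=c$ in the second case, only auxiliary facets change.) This cuts off a closed chamber of height $c$, bounded by three bigons $(c|u)$, $(c|v)$ and $(c|d)$.

Break ties so that $c$ and $v$ are adjacent corners of the quadrilateral of heights. Then one of $(c|u)$ and $(c|d)$ is diagonal. Remove it by (R2). The closed chamber becomes a bubble that still has the facet $(c|v)$. Removing this bubble leaves the identity, with decorations in the first case and a sign in the second.
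\end{proof}

\section{Heights modulo $N$}\label{sec:N}

\subsection{Changing the height of a chamber}
The duality morphism of \cite[Lemma 3.21]{RW} changes the height of a face of a web by $N$. We need the same operation one dimension higher.

\begin{proposition}\label{prop:shift}
Let $\Omega$ be an interior chamber of a foam $G$ whose closure is a ball. Suppose that $\Omega$ has height $t$ and that all its neighbors have heights in $[t,t+N]$. Let $G'$ be obtained by giving $\Omega$ the height $t+N$. Then $G=\pm G'$ as undecorated foams, and $\Dec(G)=\Dec(G')$.
\end{proposition}
\begin{proof}
The bindings form a trivalent graph on the sphere $\partial\Omega$. Let $\gamma$ be a circle on this sphere, transverse to the graph. Span it by a disk in $\Omega$, and give the two parts of $\Omega$ the heights $t+N$ and $t$. Now sweep $\gamma$ across the sphere. At the start we have $G$ with a bubble of height $t+N$, and at the end $G'$ with a bubble of height $t$. Both bubbles equal $\pm1$. Two kinds of event occur on the way.

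First, $\gamma$ may create or remove a bigon with an edge of the graph. This creates or removes a lune with $\{c,v\}=\{t,t+N\}$, and changes the foam by a sign by Lemma \ref{lem:lune}.

Second, $\gamma$ may pass a vertex where neighbors $n_1\leq n_2\leq n_3$ meet. Suppose it goes from crossing the edge between $n_1$ and $n_3$ to crossing the other two edges. This is a $2$--$3$ move on the chambers $t,n_1,n_2,n_3,t+N$. Its triangle is $(n_2|t)$ or $(n_2|t+N)$, so it is diagonal. Every other passage across the vertex is this one or its inverse, combined with an event of the first kind.

Decorations can be moved off the bigons and triangles. They can also be moved off the two bubbles, by (R1) and Lemma \ref{lem:dots}.
\end{proof}

\subsection{Stacks}

\begin{definition}
Let $\Delta$ be a disk. A \emph{stack} is a sequence of closed webs $w_0,\dots,w_m$ in general position in the interior of $\Delta$, with $w_0$ and $w_m$ empty, together with height functions $y_0,\dots,y_m$ such that $|y_{i+1}-y_i|\leq N$. We identify it with the foam in the box $\Delta\times[0,m+1]$ that has height $y_i$ in the \emph{layer} $\Delta\times[i,i+1]$.

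A stack is \emph{increasing} if $y_i\leq y_{i+1}$ for all $i$. It is \emph{piecewise monotone} if for each $i$ either $y_i\leq y_{i+1}$ everywhere or $y_i\geq y_{i+1}$ everywhere. Replacing $\Delta$ by an interval defines \emph{planar stacks}, which are webs. Increasing planar stacks are the ladders of \cite{CKM}.
\end{definition}

\begin{lemma}\label{lem:layer}
Every closed foam is isotopic to a piecewise monotone stack. Every closed web is isotopic to a piecewise monotone planar stack.
\end{lemma}
\begin{proof}
A foam is isotopic to a composite of traces of isotopies and basic foams: cups, digon cups, saddles, zips, flips, and their reverses (see \cite{QRSW}). After adding auxiliary edges, each basic foam is a facet insertion. That is, it changes the height of one disk face $\Phi$ of a trivalent graph $w$.
\begin{itemize}
\item For a cup or digon cup, $\Phi$ is a small disk or half-disk.
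\item For a saddle or zip, $\Phi$ is a rectangle between two edges. It receives the height of the face beyond one of them.
\item For a flip, $\Phi$ is a narrow rectangle along the inner edge. It receives the height of the face at one end.
\end{itemize}

Suppose that the height of $\Phi$ goes up; the other case is symmetric. Order the faces of $w$ totally, compatibly with their old heights. Let $w'$ be obtained by pushing each edge slightly into the smaller of its two faces. At a vertex with faces $f<f'<f''$, the vertex moves into $f$. The only crossing there is between the new edge $(f'|f'')$ and the old edge $(f|f')$.

Use $w$ with the old heights and $w'$ with the new heights as two consecutive layers. A face of $w'$ lies only over itself and its smaller neighbors. So the height goes up everywhere by an amount in $[0,N]$. Leave aside the facets between a face and its own copy. What remains is isotopic to the trace of an isotopy from $w$ to $w'$. The facets left aside are auxiliary, except for the one in $\Phi$, which is the inserted disk. Thus the two layers realize the basic foam followed by an isotopy.

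The trace of an isotopy can be removed by applying its inverse to all later frames, since the last frame is empty. A small perturbation then puts all layers in general position.

A web is a composite of cups, caps and vertices. Each of these changes the height on one interval of a line, and the same argument applies.
\end{proof}

Let $G$ be a closed foam in the form of a piecewise monotone stack. Let $i_1<\dots<i_k$ be the indices for which $y_i\leq y_{i+1}$ fails. Choose $k$ nested balls with disjoint boundaries, such that the $a$-th ball meets the box exactly in the layers after $i_a$. Let $\varphi$ be the sum of their indicator functions, and let $\widehat G$ be obtained by adding $N\varphi$ to the height of $G$.

Inside the box, $\widehat G$ is an increasing stack, because each jump in $[-N,0]$ at a level $i_a$ becomes a jump in $[0,N]$. Outside the box it consists of disjoint disks of thickness $N$. For a closed web $W$ we define $\widehat W$ in the same way.

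\begin{proposition}\label{prop:ladder}
We have $\Dec(G)=\Dec(\widehat G)$. The identity of $W$ factors through $\widehat W$.
\end{proposition}
\begin{proof}
Consider the union of $G$ and the $k$ spheres. Subdivide each of its bounded chambers into balls by auxiliary facets. To do so, use the cells dual to a triangulation of each chamber, in general position along the facets. The resulting polyhedron carries the height $y$ of $G$ and the height $\hat y$ of $\widehat G$. They are congruent modulo $N$, they agree on the unbounded chamber, and $y\leq\hat y$.

If $y\neq\hat y$, choose a chamber $\Omega$ with $y(\Omega)<\hat y(\Omega)$ and with $t=y(\Omega)$ minimal. A neighbor with $y<t$ would have $\hat y=y<t\leq\hat y(\Omega)-N$, which is impossible. So Proposition \ref{prop:shift} allows us to raise $\Omega$ by $N$. After finitely many such steps we reach $\hat y$.

For $W$, the same procedure raises one disk face at a time, and each step is realized by an insertion $F_t^{t+N}$. Proposition \ref{prop:shift}, applied to the chamber between the two disks, gives $F_{t+N}^tF_t^{t+N}=\pm1$.
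\end{proof}

\section{Evaluation of increasing stacks}\label{sec:stacks}

All stacks in this section are increasing and have the same heights near $\partial\Delta$. The \emph{flat} stack is the one in which every $w_i$ is empty. We will prove the following.

\begin{theorem}\label{thm:flat}
Every decorated increasing stack is a combination of decorations of the flat stack.
\end{theorem}

Moving one web $w_i$ so that it stays transverse to $w_{i\pm1}$ is an isotopy of the foam. We also have a \emph{fork move}. Let $u<c<v$ be the faces at a vertex of $w_i$. An edge of $w_{i\pm1}$ that crosses $(u|v)$ may be slid over the vertex, so that it crosses $(u|c)$ and $(c|v)$ instead. This is a $2$--$3$ move whose triangle lies between $c$ and a chamber of the other layer. It is diagonal because the corners adjacent to $c$ are $u$ and $v$. The stack remains increasing.

\subsection{Computations in one layer}
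Work in a part of $\Delta$ that meets only $w_i$. There the layers $i-1$ and $i+1$ have constant heights $L$ and $U$. We compose pieces of $w_i$ in the direction of their edges.

Consider $n$ parallel thin edges with dots $z_1,\dots,z_n$, between the heights $u$ and $v=u+n$. Let $S_n$ be a tree splitting the edge $(u|v)$ into these edges, and let $M_n$ be a tree merging them. Let $\tau_j$ merge the edges $j$ and $j+1$ and split them again. Let $\partial_j$ be the divided difference in $z_j,z_{j+1}$, and let $\partial_{\max}$ be the divided difference operator of the longest permutation.

\begin{lemma}\label{lem:nilhecke}
\leavevmode
\begin{enumerate}
\item $S_n$ and $M_n$ do not depend on the choice of trees.
\item $M_nfS_n=\pm\partial_{\max}f$ for $f\in\Z[z_1,\dots,z_n]$, with a sign independent of $f$.
\item $S_nM_n=\pm\tau_{j_1}\cdots\tau_{j_l}$ for every reduced word of the longest permutation.
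\end{enumerate}
\end{lemma}
\begin{proof}
(1) It suffices to perform the flip $a_0a_2\to a_1a_3$ in $w_i$, where $a_0<a_1<a_2<a_3$. A $2$--$3$ move on the binding between $L,a_0,a_2$ creates a triangle $(a_1|a_3)$. The facet $(a_0|a_2)$ then becomes a triangle, which an inverse $2$--$3$ move on $a_0,\dots,a_3,U$ removes. Both moves are diagonal.

(2) Consider a digon face $c=v-1$ on the edge $(u|v)$. Its facets $(c|L)$ and $(c|U)$ are diagonal bigons, and removing them leaves a bubble. Polynomials symmetric in $z_1,\dots,z_{n-1}$ have the basis $1,z_n,\dots,z_n^{n-1}$ over the symmetric polynomials. By (R1) and \eqref{eq:bubble}, the digon therefore acts on them as $\pm\partial_1\cdots\partial_{n-1}$. The claim follows by induction on $n$.

(3) Consider the strip of height $v-1$ between an edge $(u|v-1)$ and a thin edge $(v-1|v)$. Its cross-section is a square with outer heights $(u,L,v,U)$, where $u,L$ are lower and $v,U$ are upper. For this square
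\begin{equation}\label{eq:strip}
t_0=u,\qquad t_1=v,\qquad r=v-u-1.
\end{equation}
By Lemma \ref{lem:cut}(1), the two parallel edges are a combination of decorations of the web in which they merge and split again. By induction and (R1), the identity of $n$ thin edges is a combination of terms $fS_nM_ng$. Its coefficients lie on the horizontal facets at the two sides.

It is therefore enough to compare the two sides of (3) after composing with $fS_n$. By (1) and (2), $\tau_jfS_n=\pm(\partial_jf)S_n$ and $S_nM_nfS_n=\pm(\partial_{\max}f)S_n$, with signs independent of $f$. Finally, $\partial_{\max}=\partial_{j_1}\cdots\partial_{j_l}$.
\end{proof}

\subsection{Diagrams}

\begin{definition}
A \emph{diagram} is a generic collection of co-oriented immersed closed curves in $\Delta$, each assigned to a layer $0<i<m$. Together with the boundary heights it determines functions $y_i$, which go up by $1$ across the curves of layer $i$. It is \emph{admissible} if $0\leq y_{i+1}-y_i\leq N$.

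At a crossing within one layer, the quadrants have heights $u,u+1,u+2,u+1$. Call those of height $u+1$ \emph{middle} and the others \emph{extreme}. Replace each such crossing by a short edge of thickness $2$ between the extreme quadrants. This turns an admissible diagram into an increasing stack. An inadmissible diagram stands for $0$.
\end{definition}

\begin{lemma}\label{lem:explode}
Every decorated increasing stack is a combination of decorated diagrams.
\end{lemma}
\begin{proof}
Treat one layer at a time. On every edge of thickness $n\geq2$, insert $\pm M_nfS_n$ with $\partial_{\max}f=1$. Using fork moves, slide $S_n$ to the start of the edge and $M_n$ to its end. On a circle, slide them until they meet from the other side. The thick edges of this layer now lie in small disks that meet no other layer. By Lemma \ref{lem:nilhecke}(1), each disk contains a web of the form $S_nM_n$. Replace it by crossings using Lemma \ref{lem:nilhecke}(3).
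\end{proof}

By (R1), all decorations of a diagram can be written with dots on its curves and decorations of the horizontal facets near $\partial\Delta$.

We need one more case of (R3). In a part of $\Delta$ meeting only layer $i$, consider the square cross-section with outer heights $(v,L,v,U)$, in which only $U$ is upper. Suppose that both $v$ and $v+1$ are admissible heights there. Then $t_0=v$, and (R3) on $\Gamma_{v+1}$ reads
\begin{equation}\label{eq:bigon}
\pm\,
\begin{tikzpicture}[scale=.62,baseline=-3,thick,font=\scriptsize]
\draw (-2.2,.9)..controls(-1,-1.1)and(1,-1.1)..(2.2,.9);
\draw (-2.2,-.9)..controls(-1,1.1)and(1,1.1)..(2.2,-.9);
\node at (0,0){$v+2$}; \node at (0,1){$v+1$}; \node at (0,-1){$v+1$};
\node at (-2.1,0){$v$}; \node at (2.1,0){$v$};
\end{tikzpicture}
\ \pm\
\begin{tikzpicture}[scale=.62,baseline=-3,thick,font=\scriptsize]
\draw (-1.6,.5)--(1.6,.5) (-1.6,-.5)--(1.6,-.5);
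\node at (0,0){$v$}; \node at (0,1){$v+1$}; \node at (0,-1){$v+1$};
\end{tikzpicture}
\ =\ H_{s+s'-r}\
\begin{tikzpicture}[scale=.62,baseline=-3,thick,font=\scriptsize]
\draw (-1.9,.8) arc (90:-90:.8); \draw (1.9,.8) arc (90:270:.8);
\node at (0,0){$v+1$}; \node at (-1.7,0){$v$}; \node at (1.7,0){$v$};
\end{tikzpicture}\,.
\end{equation}
The pictures show layer $i$ from above, with composition running upwards and dots omitted. The first term is absent exactly when it is inadmissible. Taking the two sides $v$ to be upper gives the same relation with $v-1,v-2$ in place of $v+1,v+2$.

The next lemma contains the relations of \cite{KL}, to the precision that we need. Let $\Dec_{<\nu}$ be the span of the decorated diagrams with fewer than $\nu$ crossings. Crossings between all layers are counted, and faces are those of the union of all curves.

\begin{lemma}\label{lem:moves}
Let $D$ be an admissible diagram with $\nu$ crossings.
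\begin{enumerate}
\item Dots slide along the curves of $D$, up to sign and modulo $\Dec_{<\nu}$.
\item If a circle without crossings bounds an empty disk, then $\Dec(D)\subseteq\Dec(D')$, where $D'$ is $D$ without this circle.
\item If $D$ has a monogon or bigon face, then $\Dec(D)\subseteq\Dec_{<\nu}$.
\item If $D'$ is obtained by moving one side of a triangular face across the opposite corner, then $\Dec(D)\subseteq\Dec(D')+\Dec_{<\nu}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Only crossings within one layer matter. Use (R3) for the square of \eqref{eq:strip}, with $v=u+2$, $t=u+1$ and $s+s'=1$. The two terms on the left are the crossing with a dot before it or after it, on the same curve. The right side is a smoothing of the crossing.

(2) If the inside is higher, the circle is $\pm\psi^*\psi$ on $\Gamma_{t_0}$ for the square $(v,L,v,U)$. So (R3) replaces it by a decoration. The other case is symmetric.

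(3) A bigon between nonadjacent layers is removed by an isotopy. A bigon between adjacent layers is a lune with $|c-v|=1$, and Lemma \ref{lem:lune} removes it. A bigon in one layer whose corners are extreme quadrants is removed by \eqref{eq:bigon}.

There remain a monogon, and a bigon in one layer whose corners are middle quadrants. In both cases $w_i$ has a digon face $c$ with a thin side $(c|v)$. Lemma \ref{lem:lune} removes the bigons $(c|L)$ and $(c|U)$. This leaves a bubble with $|c-v|=1$, which we remove too. The result has one crossing fewer.

(4) By (1) we may assume that there are no dots near the triangle. The move is an isotopy if the three curves lie in three different layers. It is also an isotopy if two lie in one layer and the third in a nonadjacent layer. Two cases remain.

\emph{Two curves lie in layer $i$ and the third in layer $i\pm1$.} If the triangle lies in a middle quadrant of the crossing in layer $i$, the move consists of two fork moves.

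Suppose that it lies in an extreme quadrant, and that the third curve is in layer $i+1$. The case $i-1$ is symmetric. Let $u$ and $v=u+2$ be the extreme heights. Join the middle quadrants into a strip, and let the third curve run above this strip, with heights $d_1,d_2$ on its two sides. The cross-section of the strip is a pentagon with outer heights $(L,u,d_1,d_2,v)$, where $L,u$ are lower and the others are upper. On $\Gamma_{u+1}$, the foams $\psi_0\psi_0^*$ and $\psi_0^*\psi_0$ are $\pm D$ and $\pm D'$ in some order. An inadmissible diagram corresponds to a height outside $[t_0,t_1]$.

For each height $t$ of the inner face, the flip $Lt\to uv$ is diagonal, so it is invertible. It turns the pentagon into the square $(u,d_1,d_2,v)$, which has the same $t_0$ and $t_1$. These flips commute with facet insertions. Indeed, the two composites differ by a $2$--$3$ move on $L\leq u\leq t<t+1\leq v$ whose triangle is $(L|t)$ or $(L|t+1)$. Hence (R3) for the square shows that $\pm D\pm D'$ is a combination of decorations of the strip, which has fewer crossings.

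\emph{All three curves lie in one layer.} If the sides of the triangle are not cyclically oriented, the move is $\tau_1\tau_2\tau_1=\pm\tau_2\tau_1\tau_2$. This holds by Lemma \ref{lem:nilhecke}(3). The two sides use the same heights, so both or neither are admissible.

Now let the triangle be cyclically oriented, with a corner $P$ where $\alpha$ crosses $\beta$, and opposite side $\gamma$. Beyond $\gamma$, push $\alpha$ across $\beta$. This creates crossings $Q$ and $R$, with $Q$ nearer to $\gamma$. Call the new diagram $E$. The triangle cut out by $\gamma$ and $Q$ is not cyclically oriented. So moving $\gamma$ across $Q$ gives a diagram $E'=\pm E$.

Apply \eqref{eq:bigon} to the bigon $QR$ of $E$. The middle term is $D$. The right side has $\nu$ crossings and a bigon face along $\gamma$, so it lies in $\Dec_{<\nu}$ by (3). Thus $D\equiv\pm E$ modulo $\Dec_{<\nu}$, and we are done if $E$ is inadmissible. Otherwise the same argument for the bigon $PQ$ of $E'$ gives $E'\equiv\pm D'$.
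\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
We use a fact that goes back to Steinitz. A generic system of closed curves on a surface can be made minimally crossing by Reidemeister moves that never increase the number of crossings \cite{dGS}. In particular, take a connected system in an open disk that has a crossing. Triangle moves alone turn it into one with a monogon or bigon face.

By Lemma \ref{lem:explode} it suffices to treat a nonempty admissible diagram $D$. We use induction on the number $\nu$ of crossings, and then on the number of curves. Choose an innermost connected component of $D$, and enclose it in a disk that meets no other component. If it has no crossings, apply Lemma \ref{lem:moves}(2). Otherwise apply the triangle moves just described. By Lemma \ref{lem:moves}(3) and (4), we get $\Dec(D)\subseteq\Dec_{<\nu}$. If an inadmissible diagram occurs on the way, we reach this conclusion at that step.
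\end{proof}

\section{The kernel of the evaluation}\label{sec:kernel}

\begin{proposition}\label{prop:closed}
In $\Pres$, every closed decorated foam $G$ equals $\langle G\rangle$ times the empty foam.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:layer} and Proposition \ref{prop:ladder}, $G$ lies in $\Dec(\widehat G)$. Applying Theorem \ref{thm:flat} in the box leaves nested decorated spheres of thickness $N$. These are scalars by Lemmas \ref{lem:cut}(2) and \ref{lem:dots}. The scalar obtained is $\langle G\rangle$, because the relations preserve the evaluation.
\end{proof}

To pass to foams with boundary, we need a statement about webs. Say that $W$ \emph{reduces} to a collection of webs if its identity is a sum of morphisms, each factoring through one of them. This notion is transitive and can be applied inside a disk.

\begin{proposition}\label{prop:reduce}
In $\Pres$, every closed web reduces to the empty web.
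\end{proposition}
\begin{proof}
By Lemma \ref{lem:layer} and Proposition \ref{prop:ladder}, it suffices to treat $\widehat W$, which is a ladder inside the box. Read along $\Delta$, a ladder is a path in the set
\[\Lambda=\{(y_0,\dots,y_m)\in\Z^{m+1}: 0\leq y_{i+1}-y_i\leq N\},\qquad y_0,y_m\text{ fixed},\]
and each rung changes one coordinate. Our path is closed, and at its base point all gaps $y_{i+1}-y_i$ are $0$ or $N$. A rung of thickness $N$ exchanges consecutive gaps $0$ and $N$. Adding such rungs at both ends of the path is an isotopy of the web. So we may assume that the gaps $N$ come first at the base point, which is then the largest element of $\Lambda$.

Read Lemma \ref{lem:nilhecke}(2) as a movie in the direction of the edges. It shows that a thick rung reduces to a sequence of thin rungs. So we may assume that each step is $\pm1$.

Suppose that a step lowering $y_i$ is followed by a step raising $y_j$. If $i\neq j$, the two steps can be exchanged, as $\Lambda$ is closed under coordinatewise maximum. The exchange is an isotopy for $|i-j|>1$ and a diagonal flip for $|i-j|=1$, so it is an isomorphism.

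If $i=j$, read \eqref{eq:bigon} with $s=s'=0$ as a movie from left to right. Its middle term is the identity of the two steps. Its first term, if present, factors through the two steps in the opposite order. Its right side factors through the ladder without them.

Each reduction shortens the path, or decreases the number of pairs in which a lowering step precedes a raising step. We end with closed paths in which all raising steps come first. Such a path starting at the largest element of $\Lambda$ is constant. Thus $\widehat W$ reduces to nested circles of thickness $N$. These reduce to the empty web by Lemma \ref{lem:cut}(2).
\end{proof}

\begin{theorem}\label{thm:main}
For every boundary, the functor $\Pres\to\Foam$ is an isomorphism. That is, \textup{(R1)--(R3)} generate the kernel of the evaluation.
\end{theorem}
\begin{proof}
Let $\xi$ be an element of the kernel. Bending its boundary into a plane, we regard it as a morphism $\emptyset\to W$ for a closed web $W$. By Proposition \ref{prop:reduce}, the identity of $W$ in $\Pres$ is a sum $\sum_a f_ag_a$ with $g_a\colon W\to\emptyset$ and $f_a\colon\emptyset\to W$. By Proposition \ref{prop:closed},
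\[\xi=\sum_a f_a\,(g_a\xi)=\sum_a\langle g_a\xi\rangle f_a=0.\qedhere\]
\end{proof}

\begin{corollary}
\leavevmode
\begin{enumerate}
\item Let $K$ be any commutative $\Sym$-algebra. The kernel of the evaluation specialized to $K$ is generated by \textup{(R1)--(R3)}. This includes the nonequivariant theory and its deformations, in every characteristic.
\item The Robert--Wagner formula is the only linear $\Sym$-valued isotopy invariant of closed foams that satisfies \textup{(R1)--(R3)} and equals $1$ on the empty foam.
\item Consider foams in an oriented $3$-manifold, modulo the kernel of the evaluation in every embedded ball. This skein module is presented by \textup{(R1)--(R3)}.
\end{enumerate}
\end{corollary}
\begin{proof}
Propositions \ref{prop:closed} and \ref{prop:reduce} remain true after tensoring with $K$, so the proof of Theorem \ref{thm:main} gives (1). Part (2) follows from Proposition \ref{prop:closed}. For (3), apply Theorem \ref{thm:main} in each ball.
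\end{proof}

\section{A derivation of the Kekul\'e relations}\label{sec:kekule}

We now work in the web category of \cite{CKM} over $\mathbb{C}(q)$. We write $\langle W\rangle$ for the morphism given by a web $W$. It is zero if a label lies outside $[0,N]$.

A \emph{Kekul\'e web} is an oriented cycle with legs on its outside, alternately entering and leaving it. Fix the legs, and let $b$ be the total thickness of those that enter. Assume that $r=N-1-b\geq0$. Mark an edge of the cycle with the smallest label. Following \cite{GLW}, we now write $\Gamma_i$ for the web in which this label is $i$, and $0\leq i\leq l$ for the range in which all labels lie in $[0,N]$. In the form given in \cite[Lemma 4.11]{GLW}, Morrison's relations are
\begin{equation}\label{eq:kekule}
\sum_{i=0}^l(-1)^i\qb{i}{s}\qb{l-i}{r-s}\langle\Gamma_i\rangle=0,\qquad 0\leq s\leq r.
\end{equation}

\begin{theorem}\label{thm:kekule}
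The relations of \cite{CKM} give combinations of webs $T_0,\dots,T_b$, independent of $i$, such that for all $i\in\Z$,
\begin{equation}\label{eq:expand}
\langle\Gamma_i\rangle=\sum_{k=0}^b q^{-i(b-k)}\qb{N-k}{i-k}T_k .
\end{equation}
Equation \eqref{eq:expand} implies \eqref{eq:kekule}.
\end{theorem}
\begin{proof}
By the digon relation, a leg of thickness $a$ is $1/[a]_q!$ times a leg that splits into $a$ thin edges and merges again. By associativity, these thin edges can be attached to the cycle one at a time. So we may assume that all legs are thin, in any cyclic order.

Consider four webs from $1\otimes j$ to itself.
\begin{itemize}
\item $A_j$ is the identity.
\item In $P_j$ the two edges merge and split again.
\item $R_j$ is the rectangle $1\otimes j\to2\otimes(j-1)\to1\otimes j$, with thin rungs.
\item $D_j$ has a digon with sides $1$ and $j-1$ on the edge $j$.
\end{itemize}
The rectangle and digon relations say that $\langle R_j\rangle=\langle P_j\rangle+[j-1]_q\langle A_j\rangle$ and $\langle D_j\rangle=[j]_q\langle A_j\rangle$. Since $q^{-1}[j]_q-[j-1]_q=q^{-j}$, we have for all $j\in\Z$
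\begin{equation}\label{eq:exchange}
\langle P_j\rangle=q^{-j}\langle A_j\rangle+\langle R_j\rangle-q^{-1}\langle D_j\rangle.
\end{equation}

Go around the cycle, starting at the marked edge. Wherever an entering leg is followed by a leaving leg, we see $P_j$ with $j=i+c$, where $c$ does not depend on $i$. Apply \eqref{eq:exchange} there. In the first term the two legs are detached from the cycle, with a factor $q^{-i-c}$. In the other two terms a leg first leaves the cycle and then one enters it. Everything outside the cycle is independent of $i$.

Repeat this until, in every term, all leaving legs come first. A term with $k$ legs of each kind has a coefficient $q^{-i(b-k)}$ times a constant. By associativity, merge the leaving legs into one edge of thickness $k$, and do the same for the entering legs. The cycle becomes a cyclically oriented digon with sides $i$ and $i-k$, or a circle if $k=0$. Removing it gives the binomial coefficient in \eqref{eq:expand}. Let $T_k$ be the sum of what remains.

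Next, let $0\leq s\leq r$ and $0\leq k\leq b$. Put $n=N-k$ and $a=b-k+s$. Then $0\leq a\leq n-1$ and $r-2s-(b-k)=n-1-2a$. The quantum binomial theorem
\[\sum_j\qb{n}{j}(-z)^j=\prod_{c=0}^{n-1}(1-q^{2c+1-n}z)\]
shows that the left side vanishes at $z=q^{n-1-2a}$. Substituting \eqref{eq:expand}, we find that the coefficient of every $T_k$ vanishes in the following sum:
\begin{equation}\label{eq:simple}
\sum_i(-1)^iq^{i(r-2s)}\langle\Gamma_i\rangle=0,\qquad 0\leq s\leq r.
\end{equation}
These are the simplified Kekul\'e relations of \cite{GLW}.

Finally, for $0\leq i\leq l$, the product of binomials in \eqref{eq:kekule} is a constant times a product of $r$ quantum integers of the form $[c\pm i]_q$. As a function of $i$, it is therefore a $\mathbb{C}(q)$-linear combination of the $q^{i(r-2s')}$ with $0\leq s'\leq r$. So \eqref{eq:kekule} follows from \eqref{eq:simple}.
\end{proof}

\begin{thebibliography}{GKWZ}

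\bibitem[BN]{BN} D.~Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. \textbf{9} (2005).

\bibitem[BHPW]{BHPW} A.~Beliakova, M.~Hogancamp, K.~K.~Putyra and S.~M.~Wehrli, \emph{On the functoriality of $\mathfrak{sl}(2)$ tangle homology}, arXiv:1903.12194.

\bibitem[Bl]{Bl} C.~Blanchet, \emph{An oriented model for Khovanov homology}, J. Knot Theory Ramifications \textbf{19} (2010).

\bibitem[CKM]{CKM} S.~Cautis, J.~Kamnitzer and S.~Morrison, \emph{Webs and quantum skew Howe duality}, Math. Ann. \textbf{360} (2014).

\bibitem[dGS]{dGS} M.~de~Graaf and A.~Schrijver, \emph{Making curves minimally crossing by Reidemeister moves}, J. Combin. Theory Ser. B \textbf{70} (1997), 134--156.

\bibitem[ETW]{ETW} M.~Ehrig, D.~Tubbenhauer and P.~Wedrich, \emph{Functoriality of colored link homologies}, Proc. Lond. Math. Soc. \textbf{117} (2018).

\bibitem[GMW]{GMW} L.~J.~Goertz, L.~Marino and P.~Wedrich, \emph{Monoidal 2-categories from foam evaluation}, arXiv:2602.11120.

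\bibitem[GKWZ]{GKWZ} J.~Grlj, M.~Khovanov, H.~Wu and M.~Zhang, \emph{6-valent vertex in the $\GL_N$ web category and its categorification}, arXiv:2608.21566.

\bibitem[GLW]{GLW} J.~Grlj, Z.~Lei and E.~Wagner, \emph{Two categorifications of the Kekul\'e relations}, arXiv:2611.20184.

\bibitem[HRW]{HRW} M.~Hogancamp, D.~E.~V.~Rose and P.~Wedrich, \emph{A skein relation for singular Soergel bimodules}, arXiv:2107.08117.

\bibitem[Kh]{Kh} M.~Khovanov, \emph{$\mathfrak{sl}(3)$ link homology}, Algebr. Geom. Topol. \textbf{4} (2004).

\bibitem[KL]{KL} M.~Khovanov and A.~D.~Lauda, \emph{A categorification of quantum $\mathfrak{sl}(n)$}, Quantum Topol. \textbf{1} (2010).

\bibitem[KLMS]{KLMS} M.~Khovanov, A.~D.~Lauda, M.~Mackaay and M.~Sto\v{s}i\'c, \emph{Extended graphical calculus for categorified quantum $\mathfrak{sl}(2)$}, Mem. Amer. Math. Soc. \textbf{219} (2012).

\bibitem[KRW]{KRW} M.~Khovanov, L.-H.~Robert and E.~Wagner, \emph{A foamy approach to Soergel bimodules}, arXiv:2603.22957.

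\bibitem[La]{La} A.~D.~Lauda, \emph{A categorification of quantum $\mathfrak{sl}(2)$}, Adv. Math. \textbf{225} (2010).

\bibitem[MSV]{MSV} M.~Mackaay, M.~Sto\v{s}i\'c and P.~Vaz, \emph{$\mathfrak{sl}(N)$-link homology $(N\geq4)$ using foams and the Kapustin--Li formula}, Geom. Topol. \textbf{13} (2009).

\bibitem[Mo]{Mo} S.~Morrison, \emph{A diagrammatic category for the representation theory of $U_q(\mathfrak{sl}_n)$}, Ph.D. thesis, University of California, Berkeley, 2007.

\bibitem[QRSW]{QRSW} Y.~Qi, L.-H.~Robert, J.~Sussan and E.~Wagner, \emph{Symmetries of $\GL_N$-foams}, arXiv:2212.10106.

\bibitem[QR]{QR} H.~Queffelec and D.~E.~V.~Rose, \emph{The $\mathfrak{sl}_n$ foam 2-category: a combinatorial formulation of Khovanov--Rozansky homology via categorical skew Howe duality}, Adv. Math. \textbf{302} (2016).

\bibitem[RW]{RW} L.-H.~Robert and E.~Wagner, \emph{A closed formula for the evaluation of foams}, Quantum Topol. \textbf{11} (2020).

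\end{thebibliography}

\end{document}
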